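\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A short construction of transition fronts for a parabolic-elliptic chemotaxis model with time dependent logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Salako and Shen on the existence of transition fronts for
\[
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(a(t)-b(t)u),& x\in\R,\\
0=v_{xx}-\lambda v+\mu u,& x\in\R.
\end{cases}
\]
The front is a fixed point of a map that solves one linear equation. It is trapped between explicit barriers which merge at both ends of the line, so its limits can be read off directly. No Cauchy problem, uniqueness lemma or stability theorem is used, and the general, periodic and autonomous cases are obtained together. The proof needs only $\inf b>2\chi\mu$. It reaches every least mean speed above $2\sqrt{\underline a}$ for every $\lambda>0$, where $\underline a$ is the least mean of $a$, and so answers a question of Salako and Shen. We also give a short proof of their result that no front is slower than $2\sqrt{\underline a}$.
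\end{abstract}

\section{Introduction and Statements of the Main Results}

This paper concerns front propagation in the Keller--Segel system with time dependent logistic source
\begin{equation}\label{P}
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(a(t)-b(t)u),& x\in\R,\\
0=v_{xx}-\lambda v+\mu u,& x\in\R.
\end{cases}
\end{equation}
A population of density $u$ grows logistically and drifts up the gradient of a chemical $v$ that it secretes. The positive constants $\chi$, $\lambda$ and $\mu$ are the sensitivity, the decay rate of the chemical and its production rate. Solutions of \eqref{P} give planar solutions of the same model on $\R^N$, in any direction.

For $\chi=0$ the first equation is of Fisher--KPP type. With constant coefficients it has traveling waves exactly for the speeds $c\ge2\sqrt a$ \cite{Fi,KPP}. With time dependent coefficients, Nadin and Rossi \cite{NaRo} showed that the threshold for the least mean speed of transition fronts is $2\sqrt{\underline a}$.

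For $\chi>0$ and constant coefficients, traveling waves were constructed in \cite{NaPeRy,SaSh,SSX,HeRe,Sh}, among other works. In particular, Salako, Shen and Xue \cite{SSX} obtained all speeds $c\ge2\sqrt a$ when $b>2\chi\mu$ and $\lambda\ge a$. Shen \cite{Sh} recently extended their method to power nonlinearities. Transition fronts of \eqref{P} with general $a(t)$ and $b(t)$ were constructed by Salako and Shen \cite{III}.

The proof in \cite{III} freezes the chemical and solves the resulting nonlinear equation by a monotone limit of Cauchy problems. A uniqueness lemma for entire solutions then shows that this operation is continuous, so that Schauder's theorem applies. A second limiting argument, together with the stability theory of \cite{II}, identifies the state behind the front. The works \cite{SSX,Sh} use sub- and super-solutions of the same kind.

Our aim is to prove the main theorem of \cite{III} without these steps. Two changes make this possible.
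\begin{itemize}
\item We freeze the reaction term as well as the chemical. The equation to be solved is then linear, and its solution is an explicit series. Continuity of the solution map, and preservation of time periods, follow from the formula.
\item We divide $u$ by the positive homogeneous solution, and use a sub-solution and a super-solution that both tend to $1$ at $-\infty$ and both behave like $e^{-\kappa x}$ at $+\infty$. Every function between them already has the required limits.
\end{itemize}

\subsection{Notations and standing assumptions}

We write $f_{\inf}$ and $f_{\sup}$ for the infimum and supremum of a function $f$. The \emph{least mean} of a bounded continuous function $f$ on $\R$ is
\[
\underline f=\liminf_{t-s\to\infty}\frac1{t-s}\int_s^tf(r)\,dr .
\]
As in \cite{III}, we assume throughout:

\medskip\noindent
{\bf (H)} {\it $a$ and $b$ are bounded and uniformly H\"older continuous on $\R$, with $a_{\inf}>0$ and $b_{\inf}>0$.}
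\medskip

By a solution of \eqref{P} we mean a nonnegative classical solution that is bounded on $\R\times I$ for each bounded time interval $I$. The strictly positive entire solution of $u'=u(a-bu)$ is
\begin{equation}\label{ustar}
u^*(t)=\Big(\int_{-\infty}^tb(s)e^{-\int_s^ta(r)dr}\,ds\Big)^{-1}\in\Big[\frac{a_{\inf}}{b_{\sup}},\frac{a_{\sup}}{b_{\inf}}\Big],
\end{equation}
and we put $v^*=\frac\mu\lambda u^*$. Let $\mathcal P\subset\R$ be the group of common periods of $a$ and $b$, which may be $\{0\}$. By \eqref{ustar}, each $T\in\mathcal P$ is a period of $u^*$.

Let $G(x)=\frac{\sqrt\lambda}2e^{-\sqrt\lambda|x|}$, and let $*$ denote convolution in $x$. For bounded continuous $\phi$, the function $z=G*\phi$ is the unique bounded solution of $z_{xx}-\lambda z+\lambda\phi=0$. We have
\begin{equation}\label{G}
G'(x)=-\sqrt\lambda\,\operatorname{sgn}(x)\,G(x),\qquad
G*e^{\theta x}=\frac{\lambda}{\lambda-\theta^2}\,e^{\theta x}\quad(\theta^2<\lambda).
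\end{equation}
Substituting the second equation of \eqref{P} into the first gives
\begin{equation}\label{P1}
u_t=u_{xx}-\chi v_xu_x+u\big(a-\chi\lambda v-(b-\chi\mu)u\big),\qquad v=\tfrac\mu\lambda\,G*u .
\end{equation}

\subsection{Main results}

A solution of \eqref{P} defined for all $t\in\R$ is a \emph{transition front connecting $(0,0)$ and $(u^*,v^*)$} if it has the form $(u,v)(x,t)=(U,V)(x-C(t),t)$, where, uniformly in $t$,
\[
\lim_{x\to-\infty}(U,V)(x,t)=(u^*(t),v^*(t)),\qquad \lim_{x\to\infty}(U,V)(x,t)=(0,0).
\]
Its \emph{least mean speed} is $\liminf_{t-s\to\infty}\frac{C(t)-C(s)}{t-s}$.

\begin{tm}\label{T1}
Suppose that $b_{\inf}>2\chi\mu$. Given $c>2\sqrt{\underline a}$, let $\kappa\in(0,\sqrt{\underline a})$ be the root of $c=\frac{\underline a+\kappa^2}{\kappa}$, and put $C(t)=\int_0^t\frac{a(s)+\kappa^2}{\kappa}\,ds$.
\begin{itemize}
\item[(1)] System \eqref{P} has a transition front $(U,V)(x-C(t),t)$ connecting $(0,0)$ and $(u^*,v^*)$, with least mean speed $c$, such that
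\[
\lim_{x\to-\infty}\sup_{t\in\R}|U(x,t)-u^*(t)|=0,\qquad
\lim_{x\to\infty}\sup_{t\in\R}\Big|\frac{U(x,t)}{e^{-\kappa x}}-1\Big|=0 .
\]
\item[(2)] If $a$ and $b$ are $T$-periodic, so that $\underline a=\frac1T\int_0^Ta$, then this front can be written as $(\tilde U,\tilde V)(x-ct,t)$, with $\tilde U$ and $\tilde V$ $T$-periodic in $t$ and
\[
\lim_{x\to-\infty}\sup_{t\in\R}|\tilde U(x,t)-u^*(t)|=0,\qquad
\lim_{x\to\infty}\sup_{t\in\R}\Big|\frac{\tilde U(x,t)}{e^{-\kappa(x+ct-C(t))}}-1\Big|=0 .
\]
\item[(3)] If $a$ and $b$ are constant, then this front is a traveling wave $(U,V)(x-ct)$ connecting $(0,0)$ and $(\frac ab,\frac{\mu a}{\lambda b})$, and $e^{\kappa x}U(x)\to1$ as $x\to\infty$.
\end{itemize}
\end{tm}

\begin{tm}\label{T2}
Suppose that $b_{\inf}>\chi\mu$. Then every transition front of \eqref{P} connecting $(0,0)$ and $(u^*,v^*)$ has least mean speed at least $2\sqrt{\underline a}$.
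\end{tm}

\begin{rk}
\begin{itemize}
\item[(1)] These statements contain Theorems 1.1 and 1.2 of \cite{III}. Both theorems there assume $b_{\inf}>\chi\mu(1+a_{\sup}/a_{\inf})$, which implies $b_{\inf}>2\chi\mu$. Existence is proved there for $c>c^*_\chi=(\underline a+k^2)/k$, where $k=\min\{\kappa_\chi,\sqrt{\underline a}\}$ for a certain $\kappa_\chi\in(0,\sqrt\lambda)$. Since $c_\chi^*\ge2\sqrt{\underline a}$, all those speeds are covered, with the same $\kappa$ and $C(t)$.

\item[(2)] Theorem \ref{T1} places no condition on $\lambda$. It therefore answers affirmatively the question in \cite[Remark 1.3(6)]{III}, whether all least mean speeds above $2\sqrt{\underline a}$ occur when $\lambda\le\underline a$ and $\chi$ is small. As in \cite{III}, the critical speed $2\sqrt{\underline a}$ is not treated.

\item[(3)] Several ingredients are borrowed. The form of $C(t)$ and Lemma \ref{mean} come from \cite{NaRo}. Freezing the chemical and applying Schauder's theorem is the strategy of \cite{SaSh,III}. The two bounds on $z_x$ in Lemma \ref{zlem}, and the resulting super-solution $e^{-\kappa x}$, are essentially \cite[Lemma 2.2]{SSX}. Linear solution maps with a large damping constant are standard for waves in delay equations \cite{WuZou,Ma}, and so are barriers that approach the positive state exponentially \cite{LLR}. Section 4 follows the plan of \cite{HaHe,III}, with a compactness argument in place of their Harnack inequality and a variant of the classical cosine sub-solution.
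\end{itemize}
\end{rk}

Section 2 constructs the barriers. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\section{Sub- and super-solutions}

We begin with a smooth version of \cite[Lemma 3.2]{NaRo}.

\begin{lem}\label{mean}
Let $f\ge0$ be bounded and continuous on $\R$, and let $m<\underline f$. There is a bounded function $A\in C^1(\R)$ with $A\ge0$ and $f+A'\ge m$.
\end{lem}

\begin{proof}
Take $A(t)=\frac1\tau\int_0^\tau\!\int_t^{t+s}f(r)\,dr\,ds$. Then $f(t)+A'(t)=\frac1\tau\int_0^\tau f(t+s)\,ds$, which is at least $m$ for all $t$ if $\tau$ is large.
\end{proof}

In this section and the next, the hypotheses of Theorem \ref{T1} are in force. Put
\[
p=(b-\chi\mu)u^*,\qquad q=\chi\mu u^*,\qquad X(t)=C(t)-\kappa^{-1}\ln u^*(t),\qquad \sigma=X'.
\]
Since $(\ln u^*)'=a-p-q$, $\ln u^*$ is bounded and $b_{\inf}>2\chi\mu$, we have
\begin{equation}\label{pq}
\kappa\sigma=\kappa^2+p+q,\qquad \underline\sigma=c>2\kappa,\qquad m:=\tfrac12(p-q)_{\inf}>0 .
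\end{equation}
We look for a solution of the form
\begin{equation}\label{ansatz}
u(x,t)=u^*(t)\,w(x-X(t),t),\qquad v(x,t)=v^*(t)\,(G*w)(x-X(t),t).
\end{equation}
For a bounded continuous function $\phi(x,t)$, define
\begin{equation}\label{N}
z=G*\phi,\qquad B=\sigma-\frac q\lambda z_x,\qquad
\mathcal N_\phi h=h_t-h_{xx}-Bh_x-h\big[p(1-h)+q(1-z)\big].
\end{equation}
Under \eqref{ansatz}, equation \eqref{P1} becomes $\mathcal N_ww=0$.

Our barriers are $w^+=\min\{h_1^+,h_2^+\}$ and $w^-=\max\{h_1^-,h_2^-\}$, where
\[
h_1^+=e^{-\kappa x},\qquad h_1^-=e^{-\kappa x-y},\qquad h_2^\pm=1\pm e^{\alpha x},\qquad y=y(x,t)=d\,e^{\eps(A(t)-x)} .
\]
The parameters are chosen in the following order.
\begin{itemize}
\item Take $0<\eps\le\min\{\kappa,\sqrt{\lambda/2}\}$ with $2\kappa+2\eps<c$. Lemma \ref{mean} gives a bounded $A\ge0$ with $\sigma+A'\ge2\kappa+2\eps$.
\item Put $K=2p_{\sup}+4q_{\sup}(1+\kappa/\sqrt\lambda)$ and $d=\max\{K/\eps^2,\kappa/\eps\}$.
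\item Put $B_0=\sigma_{\sup}+2q_{\sup}/\sqrt\lambda$ and $R=(1+B_0)/m$. Take $0<\alpha<\min\{1,\sqrt\lambda\}$ so small that
\begin{equation}\label{alpha}
p-\frac{\lambda q}{\lambda-\alpha^2}\ge m,\qquad \alpha R\le\frac12,\qquad \alpha R\le\inf_{[-2R,0]\times\R}h_1^- .
\end{equation}
The last infimum is positive and does not depend on $\alpha$.
\end{itemize}
For $x\le0$ we have $y\ge de^{-\eps x}\ge\kappa|x|$, so $h_1^-\le1$ there. It follows that
\begin{equation}\label{order}
0<w^-\le\min\{1,e^{-\kappa x}\}\le w^+\le2\min\{1,e^{-\eps x}\}\qquad\text{on }\R^2 .
\end{equation}

\begin{lem}\label{zlem}
Let $\phi$ be continuous with $w^-\le\phi\le w^+$. Then $|B|\le B_0$ and
\[
0\le z\le\min\{2,4e^{-\eps x}\},\quad |z-1|\le\frac{\lambda e^{\alpha x}}{\lambda-\alpha^2},\quad |z_x|\le\sqrt\lambda\,z,\quad z_x\le\frac{\lambda}{2\kappa}e^{-\kappa x}.
\]
\end{lem}

\begin{proof}
Convolve the inequalities $0\le\phi\le2\min\{1,e^{-\eps x}\}$ and $|\phi-1|\le e^{\alpha x}$ with $G$, and use \eqref{G}. This gives the first two estimates. The third follows from $|G'|=\sqrt\lambda\,G$, and it implies $|B|\le B_0$. Finally, $G'<0$ on $(0,\infty)$ and $G'\le\lambda/2$ on $(-\infty,0)$, so $z_x\le\frac\lambda2\int_x^\infty e^{-\kappa\xi}\,d\xi$.
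\end{proof}

\begin{prop}\label{bar}
Let $\phi$ be continuous with $w^-\le\phi\le w^+$. For $i=1,2$, we have $\mathcal N_\phi h_i^+\ge0$ wherever $h_i^+=w^+$, and $\mathcal N_\phi h_i^-\le0$ wherever $h_i^-=w^-$.
\end{prop}

\begin{proof}
We use \eqref{pq} and Lemma \ref{zlem} throughout.

(i) For $h=h_1^+$,
\[
\frac{\mathcal N_\phi h}{h}=ph+qz-\frac{\kappa q}\lambda z_x\ge\Big(p-\frac q2\Big)h\ge0 .
\]

(ii) For $h=h_1^-$ we have $(\ln h)_t=-\eps A'y$, $(\ln h)_x=\eps y-\kappa$ and $(\ln h)_{xx}=-\eps^2y$. Hence
\begin{align*}
\frac{\mathcal N_\phi h}{h}&=-\eps y\,(\sigma+A'-2\kappa-\eps+\eps y)+\frac q\lambda z_x(\eps y-\kappa)+ph+qz\\
&\le-\eps^2y(1+y)+Ke^{-\eps x}(1+y)\le0 .
\end{align*}
Here we used $|\eps y-\kappa|\le\kappa(1+y)$, $h\le2e^{-\eps x}$ and $\eps^2y\ge Ke^{-\eps x}$.

(iii) Let $h=h_2^\pm$, and consider a point where $h=w^\pm$. Then $x<0$, because $h_2^+>h_1^+$ and $h_2^-\le0$ for $x\ge0$. Moreover $h\ge w^-\ge\alpha R$. Indeed, for $-2R\le x<0$ this is \eqref{alpha}, and for $x\le-2R$ we have $w^-\ge1-e^{-2\alpha R}\ge\alpha R$. Therefore
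\[
\pm\mathcal N_\phi h=h\big[pe^{\alpha x}\pm q(z-1)\big]-\alpha(\alpha+B)e^{\alpha x}
\ge\big[mh-\alpha(1+B_0)\big]e^{\alpha x}\ge0 .\qedhere
\]
\end{proof}

\section{Existence of transition fronts}

Fix $\Lambda=4\max\{p_{\sup},B_0^2\}$. For continuous $\phi$ with $w^-\le\phi\le w^+$, write $\mathcal N_\phi h=\mathcal L_\phi h-F_\phi(h)$, where
\[
\mathcal L_\phi h=h_t-h_{xx}-Bh_x+\Lambda h,\qquad F_\phi(s)=\Lambda s+s\big[p(1-s)+q(1-z)\big].
\]
For $0\le s\le2$ we have $\partial_sF_\phi\ge\Lambda-3p-q\ge0$. Thus
\begin{equation}\label{F}
F_\phi\text{ is nondecreasing on }[0,2],\qquad 0=F_\phi(0)\le F_\phi(2)\le2\Lambda .
\end{equation}
We shall map $\phi$ to a solution $W$ of the linear equation $\mathcal L_\phi W=F_\phi(\phi)$ on $\R^2$.

Let $E(x,t)=(4\pi t)^{-1/2}e^{-\Lambda t-x^2/(4t)}$ for $t>0$, and $E=0$ for $t\le0$. Then $\|E\|_{L^1(\R^2)}=\Lambda^{-1}$ and $\|E_x\|_{L^1(\R^2)}=\Lambda^{-1/2}$. Let $\star$ denote convolution in $(x,t)$, and let $[\,\cdot\,]$ be the H\"older seminorm of exponent $\frac12$ on $\R^2$. We use two textbook properties of heat potentials (see \cite[Chapter IV]{LSU} or \cite[Chapter 1]{Fr}).
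\begin{itemize}
\item[(a)] If $g$ is bounded and continuous, then $(E\star g)_x=E_x\star g$, and $[E\star g]+[E_x\star g]\le K_\Lambda\|g\|_\infty$ with $K_\Lambda$ depending only on $\Lambda$.
\item[(b)] If $g$ is also uniformly H\"older continuous, then $W=E\star g$ belongs to $C^{2,1}(\R^2)$, the derivatives $W_t,W_x,W_{xx}$ are bounded, and $W_t-W_{xx}+\Lambda W=g$.
\end{itemize}

The function $w^+$ is bounded, Lipschitz and independent of $t$. Put $M=\max\{4\Lambda K_\Lambda,[w^+]\}$ and
\[
\mathcal E=\big\{\phi\in C(\R^2):\ w^-\le\phi\le w^+,\ \ [\phi]\le M,\ \ \phi(\cdot,\cdot+T)=\phi\ \text{ for all }T\in\mathcal P\big\}.
\]
This set is convex and contains $w^+$. By the Arzel\`a--Ascoli theorem, it is compact for locally uniform convergence. For $\phi\in\mathcal E$ define
\begin{equation}\label{Phi}
\Phi(\phi)=E\star g,\qquad g=\sum_{k=0}^\infty S^k\big(F_\phi(\phi)\big),\qquad Sf=B\cdot(E_x\star f).
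\end{equation}
In the supremum norm, $\|S\|\le B_0\Lambda^{-1/2}\le\frac12$. By \eqref{F}, the $k$-th term of the series is therefore bounded by $2^{1-k}\Lambda$, and $\|g\|_\infty\le4\Lambda$.

\begin{lem}\label{map}
For $\phi\in\mathcal E$, the function $W=\Phi(\phi)$ is a classical solution of $\mathcal L_\phi W=F_\phi(\phi)$. The map $\Phi$ sends $\mathcal E$ continuously into itself.
\end{lem}

\begin{proof}
\emph{The equation.} By \eqref{Phi}, $g=F_\phi(\phi)+BW_x$. The right side is uniformly H\"older continuous, because $p$, $q$, $\sigma$, $\phi$, $G*\phi$, $G'*\phi$ and, by (a), $W_x$ are bounded and uniformly H\"older continuous. So (b) gives $\mathcal L_\phi W=F_\phi(\phi)$.

\emph{Invariance.} By (a), $[W]\le M$. Each $T\in\mathcal P$ is a time period of $B$ and $F_\phi(\phi)$, hence of $W$.

Suppose that $\sup(W-w^+)=2\theta>0$, and let $\rho=\sqrt{1+x^2+t^2}$. For small $\eta>0$, the function $W-w^+-\eta\rho$ attains its maximum at a point $P$ where $W-w^+\ge\theta$. Choose $h\in\{h_1^+,h_2^+\}$ with $h(P)=w^+(P)$. Since $h\ge w^+$, the $C^{2,1}$ function $W-h-\eta\rho$ also has a maximum at $P$. As $|\rho_t|,|\rho_x|,|\rho_{xx}|\le1$, we get, for small $\eta$,
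\[
\mathcal L_\phi(W-h)\ge\Lambda\theta-\eta(2+B_0)>0\qquad\text{at }P.
\]
But \eqref{F} and Proposition \ref{bar} give
\[
\mathcal L_\phi W=F_\phi(\phi)\le F_\phi(w^+)=F_\phi(h)\le\mathcal L_\phi h\qquad\text{at }P,
\]
a contradiction. Hence $W\le w^+$. The same argument, applied to $w^--W$ with $h\in\{h_1^-,h_2^-\}$, gives $W\ge w^-$. Thus $W\in\mathcal E$.

\emph{Continuity.} Let $\phi_n\to\phi$ in $\mathcal E$. By dominated convergence, the corresponding $z$ and $z_x$ converge pointwise, and then so does each term of the series in \eqref{Phi}. The $k$-th term is bounded by $2^{1-k}\Lambda$, so $\Phi(\phi_n)\to\Phi(\phi)$ pointwise. Since $\mathcal E$ is equicontinuous, the convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a Fr\'echet space has a fixed point. So there is $w\in\mathcal E$ with $\Phi(w)=w$. Then $\mathcal N_ww=0$, and \eqref{ansatz} defines a positive bounded entire solution of \eqref{P}. With $z=G*w$, this solution equals $(U,V)(x-C(t),t)$, where
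\[
U(x,t)=u^*(t)\,w(x',t),\qquad V(x,t)=v^*(t)\,z(x',t),\qquad x'=x+\kappa^{-1}\ln u^*(t).
\]

(1) The inequalities $w^-\le w\le w^+$ and Lemma \ref{zlem} give
\[
|w-1|\le e^{\alpha x},\qquad 1-de^{\eps(A_{\sup}-x)}\le e^{\kappa x}w\le1,\qquad |z-1|\le\frac{\lambda e^{\alpha x}}{\lambda-\alpha^2},\qquad 0\le z\le4e^{-\eps x}.
\]
Since $x'-x$ is bounded and $e^{\kappa x}U(x,t)=e^{\kappa x'}w(x',t)$, all the required limits of $U$ and $V$ hold uniformly in $t$. The least mean speed is $(\underline a+\kappa^2)/\kappa=c$.

(2) Here $T\in\mathcal P$, so $U$ and $V$ are $T$-periodic in $t$. So is $ct-C(t)$. Take $(\tilde U,\tilde V)(x,t)=(U,V)(x+ct-C(t),t)$ and apply (1).

(3) Here $\mathcal P=\R$, so $U$ and $V$ do not depend on $t$. Also $C(t)=ct$ and $u^*=a/b$, and (1) gives the limits.
\end{proof}

\section{Nonexistence of transition fronts}

This section is independent of the construction above and uses only Lemma \ref{mean}.

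\begin{proof}[Proof of Theorem \ref{T2}]
Let $(u,v)=(U,V)(x-C(t),t)$ be a transition front. By \eqref{P1} and \eqref{G}, $|v_x|\le\sqrt\lambda\,v$.

\smallskip\noindent
{\bf Step 1.} \emph{The function $u$ is bounded and positive, and $v$ is small wherever $u$ is small.}

Let $\beta=b_{\inf}-\chi\mu>0$. By \eqref{P1}, $u_t\le u_{xx}-\chi v_xu_x+u(a_{\sup}-\beta u)$. Comparison with the super-solution $\beta^{-1}\big(a_{\sup}+\frac1{t-s}\big)$ on $t>s$, followed by $s\to-\infty$, gives $u\le a_{\sup}/\beta$. So \eqref{P1} is a linear equation for $u$ with bounded coefficients, and $u>0$ by the strong maximum principle. We claim that
\begin{equation}\label{small}
u(x_n,t_n)\to0\quad\Longrightarrow\quad v(x_n,t_n)\to0 .
\end{equation}
By interior $L^p$ estimates, $u$ is uniformly H\"older continuous, and hence so are the coefficients of \eqref{P1}. By interior Schauder estimates, any subsequence of $u(\cdot+x_n,\cdot+t_n)$ has a further subsequence converging locally uniformly to a classical solution $\tilde u\ge0$ of a linear equation of the same form. Since $\tilde u(0,0)=0$, the strong maximum principle gives $\tilde u(\cdot,0)\equiv0$. Dominated convergence in $v=\frac\mu\lambda G*u$ now proves \eqref{small}.

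\smallskip\noindent
{\bf Step 2.} \emph{A small bump moving at speed $\gamma\in(0,2\sqrt{\underline a})$ stays below $u$.}

By Lemma \ref{mean}, there are $\omega>0$ and a bounded $A\ge0$ with $a+A'\ge\gamma^2/4+3\omega^2$. By \eqref{small}, there is $0<\delta<u^*_{\inf}/2$ such that
\begin{equation}\label{delta}
\tfrac12\chi^2v_x^2+\tfrac12\gamma\chi|v_x|+\chi\lambda v+b_{\sup}u<\omega^2\qquad\text{wherever }u\le\delta .
\end{equation}
Put $\ell=\pi/(2\omega)$, and choose $r$ such that $U(x,t)>\delta$ for $x\le\ell-r$ and all $t$. Fix $s\in\R$. On the strip $\{t\ge s,\ |\zeta|\le\ell\}$, where $\zeta=x-C(s)+r-\gamma(t-s)$, define
\[
h=\delta\,e^{-A(t)-\gamma(\zeta+\ell)/2}\cos^2(\omega\zeta)\le\delta .
\]
Then $h<u$ for $t=s$ and for $|\zeta|=\ell$. Suppose that $h$ touches $u$ for a first time, necessarily at an interior point. At that point $u=h\le\delta$, $u_x=h_x$ and $u_t-u_{xx}\le h_t-h_{xx}$. With $\theta=2\omega\tan(\omega\zeta)$, a direct computation gives
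\[
\frac{h_x}h=-\frac\gamma2-\theta,\qquad \frac{h_{xx}-h_t}h=A'-\frac{\gamma^2}4-2\omega^2+\frac{\theta^2}2 .
\]
So \eqref{P1} yields, at the touching point,
\[
0\ge a+A'-\frac{\gamma^2}4-2\omega^2+\frac{\theta^2}2+\chi v_x\Big(\theta+\frac\gamma2\Big)-\chi\lambda v-(b-\chi\mu)u .
\]
Since $\frac12\theta^2+\chi v_x\theta\ge-\frac12\chi^2v_x^2$, the right side is positive by \eqref{delta}. This contradiction shows that $h<u$ on the whole strip.

\smallskip\noindent
{\bf Step 3.} \emph{Conclusion.}

Taking $\zeta=0$, we obtain
\[
U\big(C(s)-C(t)+\gamma(t-s)-r,\,t\big)\ge\delta e^{-A_{\sup}-\gamma\ell/2}\qquad\text{for all }t\ge s .
\]
The right side does not depend on $s$ or $t$, and $U(x,t)\to0$ uniformly in $t$ as $x\to\infty$. Hence there is a constant $L$ with $C(t)-C(s)\ge\gamma(t-s)-L$ for all $t\ge s$. The least mean speed is thus at least $\gamma$, and we let $\gamma\uparrow2\sqrt{\underline a}$.
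\end{proof}

\end{document}
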